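\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Gyrokinetic limit: optimal rate and singular interactions]{Optimal rate and singular interactions in the gyrokinetic limit of the 2D Hartree equation}
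\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hartree equation for planar fermions in a large homogeneous magnetic field. The initial data have bounded energy and may be spread arbitrarily over the Landau levels. P\'erice and Rougerie showed that, for regular enough potentials, the density follows a drift equation with an error $l_b^{2/7}$, where $l_b$ is the magnetic length. We obtain the optimal rate $l_b$, in Wasserstein distance, for Lipschitz forces and without any spatial moment assumption. We then treat the interactions $|x|^{-s}$, $0<s\le1$, and show that the density solves the drift equation up to a power of $l_b$. For $s<1$ it converges to the smooth solution as long as the latter exists. The same holds in the Coulomb case $s=1$ if the Landau gap exceeds the potential energy by a factor $C|\log l_b|^{3/2}$. The main step is the adiabatic invariance of the kinetic energy over the drift time scale.
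\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Planar electrons in a strong perpendicular magnetic field, such as those of a quantum Hall sample, move on two time scales. Each rotates quickly on a small cyclotron orbit, whose center slowly follows the level lines of the electric potential. In mean-field theory their density matrix solves
\begin{equation}\label{eq:H0}
i\hbar\partial_t\gamma=\Big[\big(i\hbar\nabla+\tfrac b2x^\perp\big)^2+V+w\star\rho_\gamma,\gamma\Big],\qquad \rho_\gamma(x)=\gamma(x,x).
\end{equation}
Over times of order $b\gg1$, only the slow motion should be visible in the density. This leads to the drift equation
\begin{equation}\label{eq:drift}
\partial_t\rho+\nabla^\perp(V+w\star\rho)\cdot\nabla\rho=0 .
\end{equation}

P\'erice and Rougerie \cite{PR} justified this limit when $\hbar b\to1$, so that the gap between Landau levels is comparable to the potential energy. Let $l_b=\sqrt{\hbar/b}$. For fermionic data of bounded energy they prove two results.
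\begin{itemize}
\item If $V,w\in W^{4,\infty}$, then $\rho_\gamma$ satisfies the weak form of \eqref{eq:drift} up to $O(l_b^{2/7})$ \cite[Theorem~2.3]{PR}.
\item Suppose that $V,w\in W^{9,\infty}$ satisfy some integrability conditions, and that the data have a bounded spatial moment of order $p>7$. Then $\rho_\gamma$ converges weakly to the solution of \eqref{eq:drift}, at the rate $l_b^{\min(2(p-7)/(4p-7),\,2/7)}$ \cite[Theorem~2.4]{PR}.
\end{itemize}
We know of no later improvement of these statements. Here we determine the optimal rate, under the regularity needed for the Cauchy--Lipschitz theorem. We also allow singular interactions, up to the physical potential $1/|x|$, for which \eqref{eq:drift} is the surface quasi-geostrophic (SQG) equation.

The classical gyrokinetic limit goes back to \cite{GSR,Brenier,SR}; see \cite{Miot} for the use of guiding center coordinates in that problem. Ground states in the present scaling are studied in \cite{LSY}. The closest quantum dynamical result besides \cite{PR} is Ben Porat's derivation \cite{BP1} of Euler's equation for $w=-\log|x|$. It concerns a different scaling, and data whose modulated energy, kinetic part included, tends to zero. The recent works \cite{BP2,CY,CS} treat semi-classical limits in a fixed magnetic field, which lead to Euler--Poisson or Vlasov equations.

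Two ideas are used below. The first is to work with functions of the guiding center operator. These commute with the kinetic energy, so the Landau level cut-off that limits the rate in \cite{PR} is not needed. For Lipschitz forces we combine this with a Husimi function, as in \cite{PR,CLL}, and with Dobrushin's argument \cite{Dob}.

The second idea addresses singular potentials. The modulated energy method \cite{Brenier,Due,Ser} gives convergence if the potential energy is almost conserved. For general data, however, there is kinetic energy of order one that could be converted into potential energy. One cannot simply appeal to the limit equation: the a priori bounds only place the density in $L^2$, whereas the known criterion for conservation of the SQG Hamiltonian requires $L^3$ \cite{IV} (see \cite{DLP} for the same difficulty in the vanishing viscosity limit). We prove directly that the conversion does not occur. This belongs to the theory of adiabatic invariants \cite{Kru,Nei}, whose analogue for lattice systems is \cite{ADHH}. From Gelfreich and Vieiro \cite{GV1,GV2} we borrow the idea of replacing normal forms by finite differences of the solution, sampled once per period.

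\section{Main results}

\subsection{Model and scaling}

\begin{notation}[\textbf{Model}]\mbox{}\\
We set $x^\perp=(-x_2,x_1)$, $l=l_b$ and $\omega=\hbar b$. The kinetic energy operator in \eqref{eq:H0} is $\omega L$, where
\[
L=P_1^2+P_2^2,\qquad P=-il\nabla-\frac{x^\perp}{2l}.
\]
The spectrum of $L$ consists of the odd positive integers. The potentials are real and $w$ is even. After rescaling time by $b$, Equation~\eqref{eq:H0} reads
\begin{equation}\label{eq:H}
il^2\partial_t\gamma=[\omega L+U,\gamma],\qquad U=V+w\star\rho_\gamma .
\end{equation}
It conserves $\omega K(t)+E[\rho_\gamma(t)]$, where
\[
K(t)=\Tr(\gamma(t)L),\qquad E[\rho]=\int V\rho+\frac12\int\rho\,(w\star\rho).
\]
The defect in the weak form of \eqref{eq:drift} is
\[
\Res_t(\varphi)=\Big[\int\varphi\rho_\gamma\Big]_0^t-\int_0^t\!\!\int\rho_\gamma\big(\partial_t\varphi+\nabla^\perp U\cdot\nabla\varphi\big).
\]
For $t$ beyond the support of $\varphi$, this is the quantity of \cite[Theorem~2.3]{PR}, up to sign conventions.\hfill$\diamond$
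\end{notation}

\begin{notation}[\textbf{Scaling}]\mbox{}\\
We always assume $l\le1/2$, $\omega\ge1/2$ and
\begin{equation}\label{eq:data}
\gamma(0)\ge0,\qquad\Tr\gamma(0)=1,\qquad K(0)\le K_0,
\end{equation}
with $K_0$ independent of $l$ and $\omega$. For singular interactions we also use the Pauli principle
\begin{equation}\label{eq:pauli}
\gamma(0)\le2\pi l^2 .
\end{equation}
The setting of \cite{PR} is \eqref{eq:data}--\eqref{eq:pauli} with $l\to0$ and $\omega\to1$.\hfill$\diamond$
\end{notation}

\subsection{Results}

Let $W_1(\mu,\nu)\in[0,\infty]$ be the Wasserstein distance, that is, the supremum of $\int\varphi\,\dd(\mu-\nu)$ over bounded $1$-Lipschitz functions. For Lipschitz forces, \eqref{eq:drift} has a unique solution for each initial probability measure, and this solution is transported by the characteristic flow \cite{Dob}.

\begin{theorem}[\textbf{Convergence for Lipschitz forces}]\label{th:lip}\mbox{}\\
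Let $V,w\in W^{2,\infty}(\R^2)$ and assume \eqref{eq:data}. Set
\[
\Gamma=\norm{\nabla^2V}_\infty+\norm{\nabla^2w}_\infty,\qquad K_*=K_0+4\norm V_\infty+2\norm w_\infty .
\]
For every probability measure solution $\rho$ of \eqref{eq:drift} and all $t\ge0$,
\begin{equation}\label{eq:W1}
W_1\big(\rho_\gamma(t),\rho(t)\big)\le e^{2\Gamma t}\Big(W_1\big(\rho_\gamma(0),\rho(0)\big)+9\sqrt{K_*}\;l\Big).
\end{equation}
Moreover $\sup_t|\Res_t(\varphi)|\le C(\varphi,V,w)\sqrt{K_*}\,l$ for all $\varphi\in C^2_c(\R_+\times\R^2)$.
\end{theorem}

Neither bound can be improved, even under the Pauli principle.

\begin{proposition}[\textbf{Optimality of the rate}]\label{pr:sharp}\mbox{}\\
Let $V=0$. There are data satisfying \eqref{eq:data}--\eqref{eq:pauli} with $K_0=2$ such that, for any $w\in W^{2,\infty}$, the solution of \eqref{eq:drift} with $\rho(0)=\rho_\gamma(0)$ obeys
\[
W_1(\rho_\gamma(t),\rho(t))\ge2l\,|\sin(\omega t/l^2)| .
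\]
If $w=0$, there is also a fixed $\varphi\in C_c^\infty(\R_+\times\R^2)$ with $|\Res_\infty(\varphi)|\ge l/4$ for small $l$.
\end{proposition}

We turn to singular interactions. Write $\widehat\varphi(k)=\int e^{-ik\cdot x}\varphi$. Let $\cA^j$ be the space of functions whose Fourier transform is a measure with
\[
\norm\varphi_{\cA^j}=(2\pi)^{-2}\int(1+|k|)^j|\widehat\varphi(k)|\,\dd k<\infty .
\]
It contains $H^{j+2}(\R^2)$ and all smooth periodic functions. We assume
\begin{equation}\label{eq:riesz}
w(x)=\lambda|x|^{-s},\qquad0<s\le1,\qquad\lambda\in\R\setminus\{0\},\qquad V\in\cA^2 .
\end{equation}
In this setting the constants $C$ and $C_0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $s,\lambda,V,K_0$ unless stated otherwise.

\begin{theorem}[\textbf{Dynamics of the density for singular interactions}]\label{th:weak}\mbox{}\\
Assume \eqref{eq:data}, \eqref{eq:pauli} and \eqref{eq:riesz}. For $\varphi\in C([0,t];\cA^2)\cap C^1([0,t];\cA^1)$,
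\[
|\Res_t(\varphi)|\le C(1+t)\,\varepsilon_s\sup_{[0,t]}\big(\norm\varphi_{\cA^2}+\norm{\partial_t\varphi}_{\cA^1}\big),\qquad
\varepsilon_s=\begin{cases}l,&s\le1/2,\\ l^{3/2-s},&1/2<s<1,\\ (l|\log l|)^{1/2},&s=1.\end{cases}
\]
\end{theorem}

\begin{corollary}[\textbf{Convergence to global weak solutions}]\label{co:weak}\mbox{}\\
Under the same assumptions, every sequence $l\to0$ has a subsequence along which $\rho_\gamma(t)$ converges weakly in $L^2$, locally uniformly in $t$. The limit is a weak solution $\rho\in L^\infty(\R_+;L^1\cap L^2)$ of \eqref{eq:drift}.
\end{corollary}

For $s=1$ and $V=0$, the limits are SQG solutions in the class of Resnick \cite{Res}. Our last result identifies the limit when a smooth solution exists (see \cite{CCCGW} for the local theory of such equations).

\begin{theorem}[\textbf{Adiabatic invariance and convergence of densities}]\label{th:conv}\mbox{}\\
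Assume \eqref{eq:data}, \eqref{eq:pauli}, \eqref{eq:riesz} and one of the following:
\begin{enumerate}
\item[(a)] $s<1$ and $\omega\le2$, in which case we set $\delta=l^{(1-s)/20}$;
\item[(b)] $s=1$ and $\omega\ge C_0|\log l|^{3/2}$ with $C_0$ large enough, in which case we set $\delta=|\log l|\,(l^{1/2}+\omega^{-1})$.
\end{enumerate}
Then, for all $t\ge0$,
\begin{equation}\label{eq:adia}
\omega|K(t)-K(0)|=\big|E[\rho_\gamma(t)]-E[\rho_\gamma(0)]\big|\le C(1+t)\,\delta .
\end{equation}
If $\rho\in C([0,T];L^1\cap H^3)$ solves \eqref{eq:drift}, there is $C'$, depending also on $\rho$ and $T$, such that
\begin{equation}\label{eq:conv}
\sup_{[0,T]}\norm{\rho_\gamma-\rho}^2_{\dot H^{s/2-1}}\le C'\Big(\norm{\rho_\gamma(0)-\rho(0)}^2_{\dot H^{s/2-1}}+\delta\Big).
\end{equation}
\end{theorem}

In both cases $\delta\to0$ as $l\to0$. Since $\rho_\gamma(0)$ is bounded in $L^1\cap L^2$ (Lemma~\ref{le:apriori}), the right side of \eqref{eq:conv} tends to zero whenever $\rho_\gamma(0)\to\rho(0)$ narrowly. No assumption is made on the occupation of the Landau levels or on the coherences between them.

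\begin{remark}[\textbf{What remains open}]\mbox{}\\
For the Coulomb interaction at bounded $\omega$, Theorem~\ref{th:weak} and Corollary~\ref{co:weak} apply, but we do not prove \eqref{eq:conv}. Proposition~\ref{pr:mod} reduces it to \eqref{eq:adia}. Heuristically, $s=1$ is critical. Indeed $l^{-2/3}$ filled Landau levels in a disc of radius $l^{2/3}$ have energy of order one, and they create a potential of size $l^{2(1-s)/3}$ that varies on the scale of their own cyclotron orbits. We also do not claim that the rates in Theorems~\ref{th:weak} and~\ref{th:conv} are optimal.\hfill$\diamond$
\end{remark}

\subsection{Organisation of the paper}

Section~\ref{sec:pre} collects operator identities and a priori bounds. Theorem~\ref{th:lip} and Proposition~\ref{pr:sharp} are proved in Section~\ref{sec:hus}, and Theorem~\ref{th:weak} and its corollary in Section~\ref{sec:weak}. Section~\ref{sec:adia} establishes \eqref{eq:adia}. In Section~\ref{sec:stab} we deduce \eqref{eq:conv}.

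\section{Guiding centers and a priori bounds}\label{sec:pre}

We write $\gamma=\kappa\kappa^*$ with $\kappa\in L^2(\R^2;\ell^2)$, identifying $f=(f_j)$ with the Hilbert--Schmidt operator $\ell^2\to L^2$, $e_j\mapsto f_j$. Operators on $L^2$ act componentwise, and $\norm\cdot_p$ is the norm of $L^p(\R^2;\ell^2)$. Thus $\rho_\gamma=|\kappa|^2$ and $K=\norm{P\kappa}_2^2$. In terms of the cyclotron time $\tau=\omega t/l^2$, Equation~\eqref{eq:H} becomes
\begin{equation}\label{eq:fast}
i\partial_\tau\kappa=(L+\omega^{-1}U)\kappa .
\end{equation}

\subsection{Functions of the guiding center}

Let $X$ be the position operator and
\[
R=X-lP^\perp=\tfrac12X+il^2\nabla^\perp .
\]
For any multiplication operator $F$ we have
\[
[P_1,P_2]=i,\qquad[R_1,R_2]=-il^2,\qquad[R_i,P_j]=0,\qquad[R,F]=il^2\nabla^\perp F .
\]
Conjugation by $e^{i\tau L}$ fixes $R$ and rotates $P$, and $e^{2\pi iL}=1$. For $\varphi\in\cA^0$ we define
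\[
\varphi(R)=(2\pi)^{-2}\int\widehat\varphi(k)e^{ik\cdot R}\,\dd k,\qquad\text{where}\quad(e^{ik\cdot R}f)(x)=e^{ik\cdot x/2}f(x+l^2k^\perp).
\]
This bounded operator commutes with $P$ and $L$, and is self-adjoint if $\varphi$ is real.

\begin{lemma}[\textbf{Commutators with the guiding center}]\label{le:R}\mbox{}\\
Let $F$ be bounded, let $1/q+1/p_1+1/p_2=1$ with $p_1,p_2<\infty$, and set
\[
d_p(f)=\sup_k\frac{\norm{(e^{ik\cdot R}-e^{ik\cdot X})f}_p}{1+|k|}.
\]
Then $d_p(f)\le l\norm{Pf}_p$, and
\begin{gather}
\norm{(\varphi(R)-\varphi)f}_2\le l\norm{\nabla\varphi}_{\cA^0}\norm{Pf}_2,\qquad
\norm{[\varphi(R),\phi(R)]}\le l^2\norm\varphi_{\cA^1}\norm\phi_{\cA^1},\label{eq:R1}\\
|\ip f{[F,\varphi(R)]g}|\le l^2\norm{\nabla\varphi}_{\cA^0}\norm{\nabla F}_q\norm f_{p_1}\norm g_{p_2},\label{eq:R2}\\
\Big|l^{-2}\ip f{i[F,\varphi(R)]f}-\int|f|^2\,\nabla^\perp F\cdot\nabla\varphi\Big|\le2\norm\varphi_{\cA^2}\norm{\nabla F}_q\,d_{p_1}(f)\norm f_{p_2}.\label{eq:R3}
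\end{gather}
\end{lemma}

\begin{proof}
It is enough to take $\varphi=e^{ik\cdot x}$ and $\phi=e^{ik'\cdot x}$. The map $\theta\mapsto e^{-i\theta k\cdot X}e^{i\theta k\cdot R}$ is a group of isometries of $L^p$ with generator $-ilk\cdot P^\perp$. Hence
\[
\norm{(e^{ik\cdot R}-e^{ik\cdot X})f}_p\le l|k|\norm{Pf}_p .
\]
Two magnetic translations commute up to a phase $e^{\pm il^2k^\perp\cdot k'}$, which completes the proof of \eqref{eq:R1}. Next,
\[
\ip f{i[F,e^{ik\cdot R}]g}=l^2\int_0^1\big\langle e^{-i\theta k\cdot R}f,\,(ik\cdot\nabla^\perp F)\,e^{i(1-\theta)k\cdot R}g\big\rangle\,\dd\theta .
\]
H\"older's inequality gives \eqref{eq:R2}. Replacing $R$ by $X$ in the two exponentials, one at a time, gives \eqref{eq:R3}.
\end{proof}

\subsection{Consequences of the Pauli principle}

Define
\[
\norm f_\cX=\norm{Pf}_2+l^{-1}\norm f_{\rm op},\qquad M_s=\begin{cases}1,&s<1,\\|\log l|^{1/2},&s=1.\end{cases}
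\]
The operators $e^{i\tau L}$, and all unitaries commuting with $P$, are isometries of $\cX$.

\begin{lemma}[\textbf{Bounds on the nonlinearity}]\label{le:X}\mbox{}\\
We have
\begin{equation}\label{eq:LT}
\norm f_4^2\lesssim l^{-1}\norm f_{\rm op}\norm{Pf}_2,\qquad\norm f_2+\norm f_4+l^{1/3}\norm f_6\lesssim\norm f_\cX .
\end{equation}
Assume \eqref{eq:riesz}, let $\norm{f_i}_\cX\le1$ for $i=1,2,3$, and put $F=w\star(\overline{f_1}\cdot f_2)$. Then
\begin{equation}\label{eq:NL}
\norm F_\infty+\norm{Ff_3}_\cX\lesssim M_s,\qquad\norm{\nabla F}_q\lesssim1\quad\text{for }2\le q\le2/s .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is a magnetic Lieb--Thirring inequality (cf.\ \cite{LSY}), which we prove by Rumin's method \cite{Rum}. Normalise $\norm f_{\rm op}=l$. The kernel of each Landau projector equals $(2\pi l^2)^{-1}$ on the diagonal, and at most $e$ levels lie in $[0,e]$. Hence $|\mathbf 1_{L\le e}f|^2\le e$ pointwise, and
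\[
\norm{Pf}_2^2=\int_0^\infty\norm{\mathbf 1_{L>e}f}_2^2\,\dd e\ge\int_{\R^2}\int_0^\infty(|f|-\sqrt e)_+^2\,\dd e\,\dd x=\frac16\norm f_4^4 .
\]
The $L^2$ bound follows from $L\ge1$. The $L^6$ bound follows from the diamagnetic inequality $l|\nabla|f||\le|Pf|$ and the Gagliardo--Nirenberg inequality $\norm f_6^3\lesssim\norm f_4^2\norm{\nabla|f|}_2$.

Thus $n=\overline{f_1}\cdot f_2$ satisfies $\norm n_1+\norm n_2+l^{2/3}\norm n_3\lesssim1$. If $s<1$ then $w\in L^2+L^\infty$, so $\norm F_\infty\lesssim1$. If $s=1$ we split $w$ at $|x|=1$ and $|x|=l^2$, which gives
\[
\norm F_\infty\lesssim\norm n_1+|\log l|^{1/2}\norm n_2+l^{2/3}\norm n_3 .
\]
Convolution with $\nabla w$ maps $L^r$ to $L^q$ when $1/q=1/r-(1-s)/2$ and $1<r\le q<\infty$. This is the Hardy--Littlewood--Sobolev inequality for $s<1$, and the boundedness of the Riesz transforms for $s=1$. It yields the last bound in \eqref{eq:NL}, as well as $\norm{\nabla F}_3\lesssim\norm n_1+\norm n_3\lesssim l^{-2/3}$. Finally
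\[
\norm{Ff_3}_\cX\le\norm F_\infty+l\norm{\nabla F}_3\norm{f_3}_6\lesssim M_s .\qedhere
\]
\end{proof}

\subsection{Conservation properties}

For fixed $l$, and for all the potentials we consider, $\kappa\mapsto U\kappa$ is locally Lipschitz for the norm $\norm{P\kappa}_2$. The usual contraction argument \cite{Caz} gives a unique local solution of \eqref{eq:fast}, continuous in this norm, which conserves the energy. The propagator of $L+\omega^{-1}U$ is unitary, so $\norm\kappa_2$ and $\norm\kappa_{\rm op}$ are conserved too. The following bounds extend the solution to all $t\in\R$.

\begin{lemma}[\textbf{A priori bounds}]\label{le:apriori}\mbox{}\\
In the setting of Theorem~\ref{th:lip}, $K(t)\le K_*$. In that of Theorem~\ref{th:weak}, $\norm{\kappa(t)}_\cX+\norm{\rho_\gamma(t)}_2\lesssim1$. Moreover, the guiding center density $\nu$ defined by $\widehat\nu(k)=\ip\kappa{e^{-ik\cdot R}\kappa}$ then satisfies
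\begin{equation}\label{eq:nu}
|\widehat\nu(k)|\le1,\qquad|\widehat\nu(k)-\widehat{\rho_\gamma}(k)|\lesssim l|k|,\qquad|\partial_\tau\widehat\nu(k)|\lesssim l^2|k| .
\end{equation}
\end{lemma}

\begin{proof}
In the first case $|E|\le\norm V_\infty+\frac12\norm w_\infty$. In the second, the Hardy--Littlewood--Sobolev inequality and \eqref{eq:LT} give $|E|\lesssim1+\norm{\rho_\gamma}_2^s\lesssim1+K^{1/2}$. In both cases energy conservation bounds $K$. The bounds \eqref{eq:nu} follow from \eqref{eq:R1} and \eqref{eq:R2}. In \eqref{eq:R2} we take $(q,p_1,p_2)=(\infty,2,2)$ for $V$ and $(2,4,4)$ for $w\star\rho_\gamma$.
\end{proof}

Integrals involving $\nu$ are defined by Parseval's formula, so that $\int\varphi\nu=\ip\kappa{\varphi(R)\kappa}$.

\section{Husimi functions and Lipschitz forces}\label{sec:hus}

\subsection{The semi-classical density}

\begin{definition}[\textbf{Husimi function and associated density}]\mbox{}\\
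Let $\chi(x)=(2\pi l^2)^{-1/2}e^{-|x|^2/4l^2}$. For $q,\xi\in\R^2$ set
\[
\psi_{q,\xi}(x)=\chi(x-q)e^{i\xi\cdot(x-q)},\qquad z=\frac q2-l^2\xi^\perp,\qquad v=l\xi-\frac{q^\perp}{2l},
\]
so that $q-z=lv^\perp$. Let $\beta(q,\xi)=\ip{\psi_{q,\xi}}\kappa\in\ell^2$ and $\dd\Omega=(2\pi)^{-2}\dd q\,\dd\xi$. The Husimi function is $|\beta|^2$. We call $\mu$ the image of the probability measure $|\beta|^2\dd\Omega$ under $(q,\xi)\mapsto z$.\hfill$\diamond$
\end{definition}

Up to a phase, $\psi_{q,\xi}$ is the unique normalised joint eigenvector of $P_1+iP_2$ and $R_1-iR_2$ with eigenvalues $v_1+iv_2$ and $z_1-iz_2$. Therefore $e^{-i\tau L}$ acts on these states by rotating $v$ at fixed $z$. Since $\dd\Omega$ is a multiple of $\dd z\,\dd v$, the operator
\[
\mathrm{Op}(\varphi)=\int\varphi(z)\,|\psi_{q,\xi}\rangle\langle\psi_{q,\xi}|\,\dd\Omega
\]
commutes with $L$. Also, since $(P_1+iP_2)(P_1-iP_2)=L+1$,
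\begin{equation}\label{eq:qz}
\int|q-z|^2|\beta|^2\,\dd\Omega=l^2(K+1)\le2l^2K .
\end{equation}

\begin{lemma}[\textbf{Drift equation for the semi-classical density}]\label{le:mu}\mbox{}\\
In the setting of Theorem~\ref{th:lip}, $W_1(\mu,\rho_\gamma)\le3l\sqrt K$. For bounded Lipschitz $\varphi$,
\[
\Big|\frac{\dd}{\dd t}\int\varphi\mu-\int\mu\,\nabla^\perp U\cdot\nabla\varphi\Big|\le6\Gamma l\sqrt K\,\norm{\nabla\varphi}_\infty .
\]
\end{lemma}

\begin{proof}
The $q$-marginal of $|\beta|^2\dd\Omega$ is $\chi^2\star\rho_\gamma$, and $\int|x|^2\chi^2=2l^2$. With \eqref{eq:qz} this gives the first claim.

Since $\int\varphi\mu=\ip\kappa{\mathrm{Op}(\varphi)\kappa}$ and $\mathrm{Op}(\varphi)$ commutes with $L$,
\[
\frac{\dd}{\dd t}\int\varphi\mu=\frac2{l^2}\int\varphi(z)\,\mathrm{Im}\big(\overline\beta\cdot\ip{\psi_{q,\xi}}{U\kappa}\big)\,\dd\Omega .
\]
In particular $\mu\in C^1(\R;L^1)$. Expand
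\[
U(x)=U(q)+\nabla U(q)\cdot(x-q)+\mathcal V_q(x),\qquad|\mathcal V_q(x)|\le\tfrac\Gamma2|x-q|^2 .
\]
The constant term contributes nothing. For the linear term we use $\ip{\psi_{q,\xi}}{(X-q)\kappa}=i\nabla_\xi\beta$ and integrate by parts in $\xi$. Its contribution is
\[
\frac1{l^2}\int\varphi(z)\nabla U(q)\cdot\nabla_\xi|\beta|^2\,\dd\Omega=\int|\beta|^2\,\nabla^\perp U(q)\cdot\nabla\varphi(z)\,\dd\Omega .
\]
By \eqref{eq:qz}, replacing $\nabla^\perp U(q)$ by $\nabla^\perp U(z)$ costs at most $\Gamma l\sqrt{2K}\norm{\nabla\varphi}_\infty$.

For the remainder, put $\beta'=\ip{\psi_{q,\xi}}{\mathcal V_q\kappa}$. Plancherel's theorem in $\xi$ shows that
\[
\int\overline\beta\cdot\beta'\,\frac{\dd\xi}{(2\pi)^2}=\int\chi^2(x-q)\mathcal V_q(x)\rho_\gamma(x)\,\dd x\in\R,\qquad
\int|\beta'|^2\,\dd\Omega\le\frac{\Gamma^2}4\int|x|^4\chi^2=2\Gamma^2l^4 .
\]
By the first identity we may replace $\varphi(z)$ by $\varphi(z)-\varphi(q)$ in the remainder. By Cauchy--Schwarz and \eqref{eq:qz}, the remainder is then at most
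\[
\frac2{l^2}\norm{\nabla\varphi}_\infty\int|q-z||\beta||\beta'|\,\dd\Omega\le4\Gamma l\sqrt K\,\norm{\nabla\varphi}_\infty .\qedhere
\]
\end{proof}

\subsection{Convergence and optimality}

\begin{proof}[Proof of Theorem~\ref{th:lip}]
Lemma~\ref{le:mu} bounds the analogue of $\Res_t(\varphi)$ with $\mu$ in place of $\rho_\gamma$ and $U$ unchanged. The functions $\varphi$ and $\partial_t\varphi+\nabla^\perp U\cdot\nabla\varphi$ are Lipschitz in $x$. We may thus replace $\mu$ by $\rho_\gamma$ at a cost $O(l\sqrt{K_*})$, which proves the second claim.

Let $D(t)=W_1(\rho_\gamma(t),\rho(t))$ and $r=l\sqrt{K_*}$. We may assume $D(0)<\infty$. Let $Z$ be the flow of $u=\nabla^\perp(V+w\star\rho)$, which is a $\Gamma$-Lipschitz field. Fix $T>0$ and a bounded $1$-Lipschitz function $\phi$, and set $\varphi(t,x)=\phi(Z(T,t,x))$. Then $\int\varphi(t)\,\dd\rho(t)$ is constant, $\partial_t\varphi+u\cdot\nabla\varphi=0$ almost everywhere, and $\norm{\nabla\varphi(t)}_\infty\le e^{\Gamma(T-t)}$. Lemma~\ref{le:mu} gives
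\[
D(T)\le3r+e^{\Gamma T}\big(D(0)+3r\big)+\int_0^Te^{\Gamma(T-t)}\big(\norm{\nabla^\perp U-u}_\infty+6\Gamma r\big)\,\dd t .
\]
Since $\nabla w$ is bounded, $D$ is locally bounded. Inserting $\norm{\nabla^\perp U-u}_\infty\le\Gamma D$, we find that $y=e^{-\Gamma t}D$ satisfies
\[
y(T)\le D(0)+9r+\Gamma\int_0^Ty .
\]
Gr\"onwall's lemma gives \eqref{eq:W1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
We use the decoupling of the center of mass, as in Kohn's theorem \cite{Kohn}. Let $J=\lceil(2\pi l^2)^{-1}\rceil$, and let $\gamma^0$ be $J^{-1}$ times the projector onto the span of $(x_1+ix_2)^j\chi$, $0\le j<J$. This state lies in the lowest Landau level, satisfies \eqref{eq:pauli}, and has a second moment bounded uniformly in $l$. For a unit vector $p$ set
\[
\gamma(0)=e^{ip\cdot X/l}\gamma^0e^{-ip\cdot X/l}.
\]
Then $K(0)=2$ and $\Tr(\gamma(0)P)=p$.

As $V=0$ and $w$ is even, $\int\rho_\gamma\nabla U=0$. Hence $\Tr(\gamma R)$ is constant, while $p(t)=\Tr(\gamma P)$ rotates with angular frequency $2\omega/l^2$. The center of mass of $\rho_\gamma$ therefore moves by $a(t)=l(p(t)-p)^\perp$, and $|a(t)|=2l|\sin(\omega t/l^2)|$. The center of mass of $\rho$ does not move. This proves the first claim.

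If $w=0$, then $\gamma(t)$ is a phase-space translate of the stationary state $\gamma^0$, so $\rho_\gamma(t)=\rho_\gamma(0,\cdot-a(t))$. Take $\varphi=\theta(t)\phi(x)$ with $\theta(0)=1$. A Taylor expansion, and an integration by parts in the term containing $p(t)$, give
\[
\Res_\infty(\varphi)=-l\,p^\perp\cdot\int\rho_\gamma(0)\nabla\phi+O(l^2).
\]
It remains to choose for $\phi$ the function $p^\perp\cdot x$, cut off smoothly at a large fixed radius.
\end{proof}

\section{Dynamics of the density for singular interactions}\label{sec:weak}

From now on we assume \eqref{eq:data}, \eqref{eq:pauli} and \eqref{eq:riesz}. For $s>1/2$ the energy bound must be supplemented with dispersion on the cyclotron time scale.

\begin{lemma}[\textbf{Strichartz bound}]\label{le:str}\mbox{}\\
For every interval $I$ of length $1$ in the variable $\tau$, $\norm{P\kappa}_{L^4(I\times\R^2)}\lesssim l^{-1/2}M_s$.
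\end{lemma}

\begin{proof}
By Mehler's formula, the kernel of $e^{-i\tau L}$ has modulus $(4\pi l^2|\sin\tau|)^{-1}$. The $TT^*$ argument \cite{Caz} then gives
\[
\norm{e^{-i\tau L}f}_{L^4([0,1]\times\R^2)}\lesssim l^{-1/2}\norm f_2 .
\]
This extends to $\ell^2$-valued $f$ by Minkowski's inequality. Since $e^{-i\tau L}$ only rotates $P$, we also have $\norm{Pe^{-i\tau L}f}_{L^4([0,1]\times\R^2)}\lesssim l^{-1/2}\norm{Pf}_2$. We insert this in Duhamel's formula for \eqref{eq:fast} and use $\norm{P(U\kappa)}_2\lesssim M_s$, which follows from \eqref{eq:NL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Since $\varphi(R)$ commutes with $L$,
\[
\frac{\dd}{\dd t}\ip\kappa{\varphi(R)\kappa}=\ip\kappa{(\partial_t\varphi)(R)\kappa}+l^{-2}\ip\kappa{i[U,\varphi(R)]\kappa}.
\]
We integrate in time. By \eqref{eq:R1}, replacing $\varphi(R)$ and $(\partial_t\varphi)(R)$ by multiplication operators in the first two terms gives errors of order $l$. To the commutator we apply \eqref{eq:R3}.

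For $F=V$ we use $(q,p_1,p_2)=(\infty,2,2)$. For $F=w\star\rho_\gamma$ and $s\le1/2$ we use $(4,2,4)$. In both cases the error is of order $l$, by \eqref{eq:NL}.

For $F=w\star\rho_\gamma$ and $s>1/2$ we use $(2/s,p,4)$ with $1/p=3/4-s/2$. The error is then bounded by
\[
C\norm\varphi_{\cA^2}\,l\norm{P\kappa}_p\lesssim\norm\varphi_{\cA^2}\,l\norm{P\kappa}_4^{2s-1}.
\]
By Lemma~\ref{le:str}, the average of $l\norm{P\kappa}_4^{2s-1}$ over any unit interval in $\tau$ is $\lesssim l\,(l^{-1/2}M_s)^{2s-1}=\varepsilon_s$. Its integral over $[0,t]$ is thus $\lesssim(t+l^2)\varepsilon_s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:weak}]
Let $\varphi\in C_c^\infty(\R^2)$. By \eqref{eq:NL}, the integral $\int\rho_\gamma\nabla^\perp U\cdot\nabla\varphi$ is bounded. Theorem~\ref{th:weak} then shows that $t\mapsto\int\varphi\rho_\gamma(t)$ is equi-Lipschitz up to $O(\varepsilon_s)$. Together with the $L^2$ bound, this gives the convergent subsequence.

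The nonlinear term equals
\[
\frac12\iint\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot\nabla^\perp w(x-y)\,\rho_\gamma(x)\rho_\gamma(y)\,\dd x\,\dd y .
\]
The kernel is continuous off the diagonal, tends to zero at infinity, and is $O(|x-y|^{-s})$. The region $|x-y|\le r$ contributes $O(r^{2-s})$, by the $L^2$ bound. On its complement we pass to the limit by weak convergence and the $L^1$ bound.
\end{proof}

\section{Adiabatic invariance of the kinetic energy}\label{sec:adia}

In this section we prove \eqref{eq:adia}. All functions are regarded as functions of $\tau$, the final time is $\tau_*=\omega t/l^2$, and we write $\rho=\rho_\gamma$. A subscript $m\in\mathbb Z$ denotes a shift by $m$ periods, $f_m(\tau)=f(\tau+2\pi m)$, and $\Delta f=f_1-f$.

\subsection{A discrete identity}

For $N\ge1$, the weights of the centered Lagrange differentiation formula are $c_0=0$ and
\[
c_m=\frac{(-1)^{m+1}(N!)^2}{m\,(N-m)!\,(N+m)!},\qquad1\le|m|\le N .
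\]
They satisfy
\begin{equation}\label{eq:c}
c_{-m}=-c_m,\qquad|c_m|\le\frac1{|m|},\qquad\sum_mc_mp(m)=p'(0)\quad\text{if }\deg p\le2N .
\end{equation}

\begin{lemma}[\textbf{Evolution of the period-to-period overlap}]\label{le:id}\mbox{}\\
Let $i\partial_\tau\psi=(L+Y)\psi$, with $Y(\tau)$ bounded, self-adjoint and norm-continuous. Then
\begin{gather}
\Delta\psi(\tau)=-i\int_0^{2\pi}e^{i\sigma L}(Y\psi)(\tau+\sigma)\,\dd\sigma,\label{eq:duh}\\
\frac{\dd}{\dd\tau}\,i\sum_mc_m\ip\psi{\psi_m}=\sum_mc_m\ip\psi{Y_m\psi}+\mathcal D,\qquad\mathcal D=\sum_mc_m\ip\psi{(Y_m-Y)(\psi_m-\psi)} .\label{eq:id}
\end{gather}
Moreover, for any continuous symmetric function $B(\tau,\tau')$,
\begin{equation}\label{eq:B}
\int_0^{\tau_*}\sum_mc_mB(\tau,\tau+2\pi m)\,\dd\tau=\sum_{m=1}^Nc_m\Big(\int_{\tau_*-2\pi m}^{\tau_*}-\int_{-2\pi m}^0\Big)B(\tau,\tau+2\pi m)\,\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
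Formula \eqref{eq:duh} is Duhamel's formula with $e^{2\pi iL}=1$. Formula \eqref{eq:id} follows from $i\partial_\tau\ip\psi{\psi_m}=\ip\psi{(Y_m-Y)\psi_m}$ and $\sum c_m=0$. For \eqref{eq:B}, pair $m$ with $-m$ and change variables.
\end{proof}

If $\psi_m$ varies slowly with $m$, then $\sum c_m(\cdot)_m$ acts as a derivative at $m=0$. The defect $\mathcal D$ is then very small, because its summand has a double zero there. The first term on the right of \eqref{eq:id} will reduce to boundary terms, by \eqref{eq:B} and the symmetry of the interaction.

\subsection{The Coulomb case}

\begin{proof}[Proof of \eqref{eq:adia} in case \emph{(b)}]
We apply Lemma~\ref{le:id} with $\psi=\kappa$, $Y=U/\omega$ and $N=\lceil2|\log l|\rceil$. Put $\epsilon=M_1/\omega$.

\step{Step 1: expansion in $1/\omega$.} Fix $\tau$. The function $\phi(\sigma)=e^{i\sigma L}\kappa(\tau+\sigma)$ solves a differential equation in $\cX$ whose right side is $2\pi$-periodic in $\sigma$. This right side is the sum of a linear term and a real-trilinear term, both of norm $O(\epsilon)$ by \eqref{eq:NL}.

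Expand $\phi=\sum_{j\ge0}\phi^{(j)}$ in powers of $1/\omega$ by Picard iteration, with $\phi^{(0)}=\kappa(\tau)$. By induction, $\phi^{(j)}$ is a polynomial in $\sigma$ of degree at most $j$ with periodic coefficients. It vanishes at $\sigma=0$ if $j\ge1$. Its norm is majorised by the $j$-th Taylor term at $|\sigma|$ of the solution of $y'=C\epsilon(y+y^3)$, $y(0)=C$.

Hence there are $\cX$-valued polynomials $p_j$, of degree at most $j$, such that for $m\in\mathbb Z$
\begin{equation}\label{eq:pj}
\norm{p_j(m)}_\cX\lesssim(C_1\epsilon|m|)^j,\qquad\kappa_m=\sum_{j\ge0}p_j(m)\quad\text{if }C_1\epsilon|m|<1 ,
\end{equation}
and $p_j(0)=0$ for $j\ge1$. We choose $C_0$ so large that $\vartheta:=2C_1\epsilon N\le1/4$.

\step{Step 2: the defect.} By \eqref{eq:pj}, $\ip\kappa{(U_m-U)(\kappa_m-\kappa)}=\sum_jq_j(m)$, where
\[
q_j=\sum_{\substack{j_1+j_2+j_3=j\\ j_1+j_2\ge1,\ j_3\ge1}}\big\langle\kappa,\big(w\star(\overline{p_{j_1}}\cdot p_{j_2})\big)p_{j_3}\big\rangle .
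\]
The polynomial $q_j$ has degree at most $j$ and a double zero at $0$. So $\sum_mc_mq_j(m)=0$ for $j\le2N$. Also $|q_j(m)|\lesssim M_1j^2(\vartheta/2)^j$ for $|m|\le N$. Therefore
\[
\omega|\mathcal D|\lesssim NM_1\vartheta^{2N+1}\lesssim\omega^{-1}N^2M_1^2\,16^{-N}\lesssim\omega^{-1}l^3,\qquad\text{so}\qquad\omega\int_0^{\tau_*}|\mathcal D|\lesssim tl .
\]

\step{Step 3: the overlap.} Let $F_j=\sum_mc_m\ip\kappa{p_j(m)}$, so that $F_0=0$. For $2\le j\le2N$ we have $F_j=\ip\kappa{p_j'(0)}$. Computing this derivative with the weights of order $j$ instead of $N$ gives
\[
|F_j|\lesssim j(C_1\epsilon j)^j\lesssim\epsilon^2j^34^{-j}.
\]
For $j>2N$, \eqref{eq:pj} gives $|F_j|\lesssim N(C_1\epsilon N)^j\lesssim\epsilon^2j^34^{-j}$ directly. Computing $p_1$, we obtain
\begin{equation}\label{eq:over}
i\omega\sum_mc_m\ip\kappa{\kappa_m}=\int_0^{2\pi}\!\!\int\rho^\sigma(V+w\star\rho^\sigma)\,\dd x\,\dd\sigma+O(\omega\epsilon^2),\qquad\rho^\sigma=|e^{-i\sigma L}\kappa(\tau)|^2 .
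\end{equation}

\step{Step 4: conclusion.} Let $n,n'$ be any two of the densities $\rho^\sigma$, or $\rho(\tau')$ with $|\tau'-\tau|\le2\pi N$. They are bounded in $L^2$. By \eqref{eq:R1} and \eqref{eq:nu}, their Fourier transforms differ from $\widehat\rho(\tau,k)$ by $O(l|k|)$. Set $E_V=\int V\rho$ and $E_w=\frac12\int\rho\,(w\star\rho)$. Splitting the Fourier integral at $|k|=l^{-1/2}$, we get
\[
\int Vn=E_V(\tau)+O(l),\qquad\int n\,(w\star n')=2E_w(\tau)+O(l^{1/2}).
\]
Thus \eqref{eq:over} equals $2\pi(E_V+2E_w)+O(l^{1/2}+\omega\epsilon^2)$.

Next we use \eqref{eq:B} with $B(\tau,\tau')=\int\rho(\tau)\,(w\star\rho(\tau'))$. Since $\sum_{m\ge1}mc_m=1/2$,
\[
\omega\int_0^{\tau_*}\sum_mc_m\ip\kappa{Y_m\kappa}\,\dd\tau=2\pi\big[E_w\big]_0^{\tau_*}+O(Nl^{1/2}).
\]
Integrating \eqref{eq:id} now yields
\[
\big|[E_V+E_w]_0^{\tau_*}\big|\lesssim Nl^{1/2}+\omega\epsilon^2+tl\lesssim(1+t)\delta .\qedhere
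\]
\end{proof}

\subsection{The case $s<1$}

Now $U/\omega$ is of order one, and $\kappa_m$ is not slowly varying. The remedy is to remove the large-scale part of the potential by a unitary that commutes with $L$. What is left is small because $w\in L^2_{\rm loc}$.

\begin{proof}[Proof of \eqref{eq:adia} in case \emph{(a)}]
Dividing $V$ and $w$ by $\omega$, we may assume $\omega=1$. Set
\[
\Lambda=l^{-(1-s)/10},\qquad\eta=l\Lambda^2,\qquad\zeta=l^{(1-s)/2}\Lambda^4=l^{(1-s)/10},
\]
and note that $\eta\le\Lambda^{-1/2}=\delta$. All time shifts below are bounded by a constant depending only on $s$.

\step{Step 1: removing the large scales.} Recall that $\widehat w$ is a multiple of $|k|^{s-2}$. Split $w=w_<+w_>$ by a sharp Fourier cut-off at $|k|=\Lambda$, so that $\norm{w_>}_2\lesssim\Lambda^{s-1}$. Define
\[
\Theta=V+w_<\star\nu,\qquad G=\Theta(R),\qquad h=w_>\star\rho .
\]
As $s<1$ and $\rho$ is bounded in $L^1\cap L^2$, the function $w\star\rho$ is bounded in $\cA^0$. Together with \eqref{eq:nu} this gives
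\begin{equation}\label{eq:Theta}
\norm\Theta_{\cA^j}\lesssim\Lambda^j\quad(j\le2),\qquad\norm{\partial_\tau\Theta}_{\cA^j}\lesssim l^2\Lambda^{2+j}\quad(j\le1),\qquad\norm{U-\Theta-h}_\infty\lesssim\eta .
\end{equation}
Also $\norm h_\infty\lesssim1$, and $\norm h_4\lesssim\norm{\widehat{w_>}}_4\norm\rho_2\lesssim\delta$ by the Hausdorff--Young inequality. Multiplication by $h$ is bounded on $\cX$, by \eqref{eq:NL} and $\norm{w_<\star\rho}_{\cA^j}\lesssim\Lambda^j$.

Let $S(\sigma,\tau)$ be the unitary propagator of $G$, so that $i\partial_\sigma S=G(\sigma)S$ and $S(\tau,\tau)=1$. It commutes with $P$. For $f$ bounded in $\cX$ and $\alpha=\int_\tau^\sigma\Theta$, we have in $L^2$
\begin{equation}\label{eq:phase}
(U-G)f=hf+O(\eta)=O(\delta),\qquad S(\sigma,\tau)f=e^{-i\alpha}f+O(\eta).
\end{equation}
Both follow from \eqref{eq:R1}; for the second we use $\partial_\sigma(e^{i\alpha}Sf)=ie^{i\alpha}(\Theta-G)Sf$. In particular,
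\begin{equation}\label{eq:dens}
|S(\sigma,\tau)f|^2=|f|^2+O(\eta)\qquad\text{in }L^1\cap L^{4/3}.
\end{equation}

We shall apply Lemma~\ref{le:id} to
\[
\psi(\tau)=S(0,\tau)\kappa(\tau),\qquad Y(\tau)=S(0,\tau)\,(U-G)(\tau)\,S(\tau,0).
\]
For fixed $\tau$ it is convenient to conjugate back by $S(\tau,0)$. With $S_m=S(\tau,\tau+2\pi m)$, the objects $\psi_m$ and $Y_m$ become
\[
f_m=S_m\kappa_m,\qquad\widetilde Y_m=S_m(U_m-G_m)S_m^* .
\]
The $f_m$ are bounded in $\cX$, and $f_0=\kappa$.

\step{Step 2: high-order differences.} By Young's inequality,
\[
\norm{(w_>\star(\overline{g_1}\cdot g_2))g_3}_2\lesssim\Lambda^{s-1}\min_i\norm{g_i}_2\qquad\text{if all }g_i\text{ are bounded in }L^4 .
\]
Apply \eqref{eq:phase} to $\kappa_m$ and to $h_m\kappa_m$. Then use \eqref{eq:dens} and the boundedness of $w_>\star{}$ from $L^{4/3}$ to $L^4$. This gives, in $L^2$,
\[
\widetilde Y_mf_m=h_mf_m+O(\eta)=(w_>\star|f_m|^2)f_m+O(\eta).
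\]
Let $a_n=\sup_{\tau\in\R}\norm{\Delta^n\psi}_2$, and take $3n$ differences in $m$ of the last identity. In each term of the discrete Leibniz formula, one of the three factors carries at least $n$ differences. With \eqref{eq:duh} we deduce
\[
a_{3n+1}\le2\pi\sup_\tau\norm{\Delta^{3n}(Y\psi)}_2\le C_n\big(\Lambda^{s-1}a_n+\eta\big).
\]
Since $a_0=1$ and $\Lambda^{s-1}=l^{(1-s)^2/10}$, finitely many iterations produce $n_0=n_0(s)$ with $a_{n_0}\lesssim\eta$. Fix $n=2n_0$. The Leibniz formula for $|f_m|^2$ and \eqref{eq:dens} yield
\begin{equation}\label{eq:high}
\norm{\Delta^n\psi}_2+\norm{\Delta^n\rho}_{4/3}\lesssim\eta .
\end{equation}

\step{Step 3: differences of the potential.} Let $A(\sigma)=e^{-i\sigma L}e^{-ik\cdot X}e^{i\sigma L}$. It equals $e^{-ik\cdot R}e^{-ilk'\cdot P^\perp}$ for some $k'$ with $|k'|=|k|$. So it is a unimodular function times a translation of length at most $2l^2|k|$. Using $\norm{\nabla w\star\rho}_2+\norm\kappa_4\lesssim1$ and $\nabla V\in L^\infty$, we get
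\[
|\Delta\widehat\rho(\tau,k)|=\Big|\int_0^{2\pi}\big\langle\kappa(\tau+\sigma),[U(\tau+\sigma),A(\sigma)]\kappa(\tau+\sigma)\big\rangle\,\dd\sigma\Big|\lesssim l^2|k| .
\]
We use this for $|k|\le l^{-1}$, and the $L^2$ bound on $\rho$ for larger $k$. The result is
\begin{equation}\label{eq:DU}
\norm{\Delta U}_\infty+\norm{\nabla\Delta U}_2\lesssim l^{1-s}.
\end{equation}
For $\Delta^nU$ we split instead at $|k|=l^{-1/2}$. By Hausdorff--Young, the low frequencies are $O(l^{7/4-s/2})$ in $L^4$. For the high frequencies we use Young's inequality and \eqref{eq:high}. Thus
\begin{equation}\label{eq:DnU}
\norm{\Delta^nU}_4\lesssim\eta\,l^{(1-s)/2}.
\end{equation}

To pass from $U_m$ to $\widetilde Y_m$ we use, for any fixed bounded operator $O$,
\begin{equation}\label{eq:conj}
S_mOS_m^*=O+\int_\tau^{\tau+2\pi m}S(\tau,\sigma)\,i[G(\sigma),O]\,S(\sigma,\tau)\,\dd\sigma .
\end{equation}
We also use
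\[
S_mG_mS_m^*-G=\int_\tau^{\tau+2\pi m}S(\tau,\sigma)G'(\sigma)S(\sigma,\tau)\,\dd\sigma=O(l^2\Lambda^2).
\]
Let $p=4/(2-s)$, so that $\norm g_p\le\norm g_2^{1-s}\norm g_4^s$. Apply \eqref{eq:R2} with exponents $(2/s,p,p)$ for $w\star\rho_m$ and $(\infty,2,2)$ for $V$. For $g_1,g_2$ bounded in $\cX$ we find
\begin{equation}\label{eq:Z}
\widetilde Y_m=U_m-G+Z_m,\qquad|\ip{g_1}{Z_mg_2}|\lesssim l^2\Lambda^2\big(\norm{g_1}_2\norm{g_2}_2\big)^{1-s}.
\end{equation}

\step{Step 4: the defect.} Take $N=3n$. We claim that
\begin{equation}\label{eq:defect}
\Big|\int_0^{\tau_*}\mathcal D\Big|\lesssim\delta+\tau_*l^2\zeta .
\end{equation}
The point is that summation by parts in $\tau$ puts $n$ differences on two of the three factors in $\mathcal D$. To organise this, define a linear map $Q$ on Laurent polynomials in $t_1,t_2,t_3$ by
\[
Q[t_1^it_2^jt_3^k]=\ip{\psi_i}{Y_j\psi_k}.
\]
Then $\mathcal D=Q[\Phi]$ with $\Phi=\sum_mc_m(t_2^m-1)(t_3^m-1)$. Put $d_i=t_i-1$ for $i=1,2,3$, and $d_4=t_2t_3-1$.

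By \eqref{eq:c}, $\sum c_mm^j=0$ for $2\le j\le2N$. So $\Phi$ vanishes to order $2N+1$ at $t_2=t_3=1$. It is also divisible by $d_2$. Hence $\Phi\in d_2\,\mathfrak m^{6n}$, where $\mathfrak m=(d_2,d_3)$ is an ideal of $\R[t_2^{\pm1},t_3^{\pm1}]$. This ideal is generated by any two of $d_2,d_3,d_4$. Therefore
\[
\mathfrak m^{6n}\subset(d_2^n,d_3^n)(d_2^n,d_4^n)(d_3^n,d_4^n)\subset(d_2^nd_3^n,\ d_2^nd_4^n,\ d_3^nd_4^n).
\]
Since $d_4=-t_1^{-1}d_1$ modulo $t_1t_2t_3-1$, there are Laurent polynomials $A_0,A_{ij}$, depending only on $s$, such that
\[
\Phi=(t_1t_2t_3-1)A_0+d_2\sum_{1\le i<j\le3}d_i^nd_j^nA_{ij}.
\]

The first term contributes $\Delta Q[A_0]$. Its integral is $\lesssim\sup_\tau|Q[A_0]|\lesssim\delta$, by \eqref{eq:phase}.

Each monomial of $A_{ij}$ contributes a term $\ip{g_1}{\sum_me_m\widetilde Y_m\,g_2}$. Here $g_1,g_2$ are finite combinations of the $f_m$, and $\sum e_m=0$ because of the factor $d_2$. We insert \eqref{eq:Z}, in which $G$ cancels.
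\begin{itemize}
\item By \eqref{eq:high}, at least one of $g_1,g_2$ is $O(\eta)$ in $L^2$. So the $Z_m$ contribute $O(l^2\Lambda^2\eta^{1-s})$.
\item If $(i,j)=(1,3)$, both $g_1$ and $g_2$ are $O(\eta)$ in $L^2$. By \eqref{eq:DU}, the $U_m$ contribute $O(\eta^2l^{1-s})$.
\item Otherwise $\sum e_mU_m$ is a combination of shifts of $\Delta^nU$. By \eqref{eq:DnU} and H\"older's inequality with exponents $(2,4,4)$, it contributes $O(\eta^2l^{(1-s)/2})$.
\end{itemize}
All three bounds are $O(l^2\zeta)$, which proves \eqref{eq:defect}.

\step{Step 5: the main term.} Define the coarse-grained potential energy
\[
\mathcal E=\int V\nu+\frac12\int\nu\,(w_<\star\nu),\qquad\text{so that}\qquad\mathcal E'=\int\Theta\,\partial_\tau\nu=\ip\kappa{i[U,G]\kappa}.
\]
Let $g=S(\sigma,\tau)\kappa(\tau)$, and let $p$ be as in Step 3. By interpolation,
\[
d_p(g)\le(l\norm{Pg}_2)^{1-s}(2\norm g_4)^s\lesssim l^{1-s}.
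\]
So \eqref{eq:R3}, with the same exponents as for \eqref{eq:Z}, gives
\[
\ip g{i[U_m,G(\sigma)]g}=l^2\int|g|^2\,\nabla^\perp U_m\cdot\nabla\Theta(\sigma)+O(l^{3-s}\Lambda^2).
\]
We make three replacements in the integral.
\begin{itemize}
\item Replacing $|g|^2$ by $\rho(\tau)$ costs $O(\Lambda\eta^{1-s})$. Indeed \eqref{eq:dens} and the $L^2$ bound show that their difference is $O(\eta^{1-s})$ in $L^1\cap L^{2/(2-s)}$.
\item Replacing $\Theta(\sigma)$ by $\Theta(\tau)$ costs $O(l^2\Lambda^3)$, by \eqref{eq:Theta}.
\item Replacing $U_m$ by $U$ costs $O(\Lambda l^{1-s})$, by \eqref{eq:DU}.
\end{itemize}
Comparing with the case $m=0$, $\sigma=\tau$, we get
\[
\ip g{i[U_m,G(\sigma)]g}=\mathcal E'(\tau)+O(l^2\zeta).
\]
Also $\norm{[G(\sigma),G_m]}=\norm{[G(\sigma)-G_m,G_m]}\lesssim l^4\Lambda^4$, by \eqref{eq:R1} and \eqref{eq:Theta}. Thus \eqref{eq:conj}, applied to $O=U_m-G_m$, gives
\[
\ip\psi{Y_m\psi}=\ip\kappa{\widetilde Y_m\kappa}=\int\rho\,U_m-\int\nu\,\Theta_m-2\pi m\,\mathcal E'+O(l^2\zeta).
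\]
Summing with $\sum c_m=0$ and $\sum mc_m=1$, we obtain
\begin{equation}\label{eq:main}
\sum_mc_m\ip\psi{Y_m\psi}=\sum_mc_mB(\tau,\tau+2\pi m)-2\pi\mathcal E'+O(l^2\zeta),
\end{equation}
where
\[
B(\tau,\tau')=\int\rho(\tau)\,(w\star\rho(\tau'))-\int\nu(\tau)\,(w_<\star\nu(\tau')).
\]

\step{Step 6: conclusion.} The function $B$ is symmetric. By \eqref{eq:nu} and the $L^2$ bound,
\[
|B|+|\mathcal E-E[\rho]|\lesssim\Lambda^{s-2}+\eta\lesssim\delta .
\]
By \eqref{eq:duh} and \eqref{eq:phase},
\[
\sum_mc_m\ip\psi{\psi_m}=\sum_mc_m\ip\psi{\psi_m-\psi}=O(\delta).
\]
We integrate \eqref{eq:id} over $[0,\tau_*]$ and insert \eqref{eq:defect}, \eqref{eq:main} and \eqref{eq:B}. This yields
\[
\big|E[\rho(\tau_*)]-E[\rho(0)]\big|\lesssim\delta+\tau_*l^2\zeta\lesssim(1+t)\delta .\qedhere
\]
\end{proof}

\section{Stability of smooth solutions of the drift equation}\label{sec:stab}

The last step is the modulated energy argument of \cite{Due,Ser}, with the errors of the previous sections as source terms. It applies to all $0<s\le1$ and $\omega\ge1/2$.

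\begin{proposition}[\textbf{Modulated energy estimate}]\label{pr:mod}\mbox{}\\
In the setting of Theorem~\ref{th:weak}, let $\rho\in C([0,T];L^1\cap H^3)$ solve \eqref{eq:drift}, and put $f=\rho_\gamma-\rho$. There is $C'$, depending also on $\rho$ and $T$, such that
\[
\sup_{[0,T]}\norm f^2_{\dot H^{s/2-1}}\le C'\Big(\norm{f(0)}^2_{\dot H^{s/2-1}}+\varepsilon_s+\sup_{t\le T}\big|E[\rho_\gamma(t)]-E[\rho_\gamma(0)]\big|\Big).
\]
\end{proposition}

\begin{proof}
Let $\overline U=V+w\star\rho$ and $u=\nabla^\perp\overline U$. Since $H^3\subset\cA^1$ and $s\le1$, we have $\overline U\in C([0,T];\cA^2)$. As $\cA^1$ is an algebra, $\partial_t\overline U=-w\star\operatorname{div}(\rho u)$ belongs to $C([0,T];\cA^1)$. So $\overline U$ is an admissible test function in Theorem~\ref{th:weak}. Moreover $E[\rho]$ is constant, because $\int\overline U\partial_t\rho=0$.

The modulated energy
\[
\mathcal F=\frac12\int f\,(w\star f)=E[\rho_\gamma]-E[\rho]-\int\overline Uf
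\]
is a non-zero constant multiple of $\norm f^2_{\dot H^{s/2-1}}$. We have
\[
\int f\,\partial_t\overline U=\int\rho\,u\cdot\nabla(w\star f),\qquad\int\rho_\gamma\nabla^\perp U\cdot\nabla\overline U=-\int\rho_\gamma\,u\cdot\nabla(w\star f).
\]
Consequently
\begin{equation}\label{eq:F}
\big[\mathcal F\big]_0^t=\big[E[\rho_\gamma]\big]_0^t-\Res_t(\overline U)+\int_0^t\!\!\int f\,u\cdot\nabla(w\star f).
\end{equation}

Let $r=1-s/2$. After symmetrisation in Fourier variables,
\[
\Big|\int f\,u\cdot\nabla(w\star f)\Big|\lesssim\iint|\widehat f(k)|\,|\widehat u(k-k')|\,\Big|\frac k{|k|^{2r}}-\frac{k'}{|k'|^{2r}}\Big|\,|\widehat f(k')|\,\dd k\,\dd k' .
\]
We claim that the middle difference is $\lesssim|k-k'|\,|k|^{-r}|k'|^{-r}$. By symmetry and homogeneity, assume $|k'|\le|k|=1$. If $|k-k'|\le1/2$, use the mean value theorem. Otherwise use $1+|k'|^{1-2r}\le2|k'|^{-r}$. Young's inequality now gives
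\[
\Big|\int f\,u\cdot\nabla(w\star f)\Big|\lesssim\norm u_{\cA^1}\norm f^2_{\dot H^{-r}} .
\]
We insert this and Theorem~\ref{th:weak} in \eqref{eq:F}, and apply Gr\"onwall's lemma to $|\mathcal F|$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:conv}]
Estimate \eqref{eq:adia} was proved in Section~\ref{sec:adia}. Since $\varepsilon_s\lesssim\delta$ in both cases, \eqref{eq:conv} follows from Proposition~\ref{pr:mod}.
\end{proof}

\end{document}
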